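\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\spec}{\hat{p}}
\newcommand{\FF}{\mathbb{F}}

\title{Strong parity edge-colorings and Eulerian trails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An edge-coloring of a graph is a \emph{strong parity edge-coloring} if no walk
with distinct ends uses every color an even number of times.  It is
\emph{canonical} if the vertices can be labeled by distinct vectors over
$\FF_2$ so that the color of each edge is the sum of the labels of its ends.
Bradshaw, Norin, and West proved that every strong parity edge-coloring of a
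connected graph refines a canonical one.

We give a two-paragraph proof.  Each vertex serves as its own label, modulo the
relations saying that edges of equal color have equal sums.  If two labels
coincide, then an Eulerian trail provides a forbidden walk.
\end{abstract}

\section{Introduction}

Suppose that the edges of a finite graph $G$ have been colored.  A
\emph{parity walk} is a walk that traverses an even number of edges of each
color, counted with multiplicity.  The coloring is a \emph{strong parity
edge-coloring (spec)} if every parity walk ends where it starts, and $\spec(G)$
denotes the fewest colors in a spec of $G$.  These notions are due to Bunde,
Milans, West, and Wu~\cite{BMWW,BMWW2}, who came to them through the description
of subgraphs of hypercubes by Havel and Mor\'avek~\cite{HM} and proved
$\spec(K_n)=2^{\lceil\log_2 n\rceil}-1$.

The basic examples come from linear algebra.  An injection $f$ from $V(G)$ into
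a vector space over $\FF_2$ \emph{generates} the edge-coloring that gives each
edge $uv$ the color $f(u)+f(v)$.  Colorings obtained in this way are
\emph{canonical}.

\begin{observation}[\cite{BMWW2,BNW}]\label{obs}
Canonical edge-colorings are specs.
\end{observation}
\begin{proof}
The colors generated by $f$ along a walk from $a$ to $b$ telescope to
$f(a)+f(b)$.  On a parity walk they also cancel in pairs, so $f(a)=f(b)$, and
hence $a=b$.
\end{proof}

An edge-coloring $\phi$ \emph{refines} an edge-coloring $\phi^*$ if
$\phi^*=\pi\circ\phi$ for some map $\pi$ on the colors, not necessarily
injective.  The main theorem of Bradshaw, Norin, and West~\cite{BNW} says that
refining canonical colorings produces all specs of a connected graph.

\begin{theorem}[{\cite[Theorem 1.5]{BNW}}]\label{main}
If $\phi$ is a spec of a connected graph $G$, then $\phi^*=\pi\circ\phi$ for some
canonical edge-coloring $\phi^*$ of $G$ and some map $\pi$ on the colors.
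Consequently, $\spec(G)$ equals the least number of colors in a canonical
edge-coloring of $G$.
\end{theorem}

Among other applications, they combined Theorem~\ref{main} with a sumset theorem
of Yuzvinsky~\cite{Yuz} to determine $\spec(K_{s,t})$, confirming a conjecture
from~\cite{BMWW2}.

Their proof, the only earlier one that we know, takes place in the vector space
spanned by the \emph{colors} and builds on the treatment of closed walks
in~\cite{BMWW2}.  It fixes a root $r$ and labels each vertex $v$ by the set $S_v$
of color sums of $r,v$-walks.  Separate arguments with walks then show that these
sets are disjoint, that $S_r$ is a subspace and the other sets are its cosets,
that the sum of two of the sets is a coset, and that $S_u+S_v$ is the coset
containing $\phi(uv)$.

We work instead in the space spanned by the \emph{vertices}.  There the labels
can be defined without a root and without walks, and the identity
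$\phi^*=\pi\circ\phi$ holds by definition.  The only claim left to prove is that
the labels are distinct, and a single walk proves it.

Both ingredients are familiar from other settings.  Imposing the desired additive
relations on free generators is the construction of the universal ambient group
in additive combinatorics (see Konyagin and Lev~\cite{KL} and Tao and
Vu~\cite[Section 5.5]{TV}).  Duplicating edges to obtain an Eulerian trail is the
standard device in the Chinese Postman Problem~\cite{EJ}.  Our contribution is to
notice that together they prove Theorem~\ref{main}.

The proof is in Section~\ref{sec:proof}.  In Section~\ref{sec:cosets}, which the
proof does not need, we check that it also yields the more explicit form of the
theorem given in~\cite{BNW}.

\section{A labeling by generators and relations}\label{sec:proof}

We use only Euler's theorem (see~\cite[Section 1.2]{West}): a finite connected
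multigraph with exactly two vertices of odd degree has a trail joining them that
uses every edge once.  When all degrees are even, there is a closed trail that
uses every edge once.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $X$ be the vector space over $\FF_2$ with basis $V(G)$, and let $K$ be the
subspace spanned by the vectors
\begin{equation}\label{rel}
u+v+x+y,\qquad\text{where $uv,xy\in E(G)$ and $\phi(uv)=\phi(xy)$.}
\end{equation}
Define $f\colon V(G)\to X/K$ by $f(v)=v+K$, and let $\phi^*(uv)=f(u)+f(v)$.  By
the choice of $K$, edges with the same color under $\phi$ have the same color
under $\phi^*$, so $\phi^*=\pi\circ\phi$ for some $\pi$.  It remains to show that
$f$ is injective.

If $f(a)=f(b)$ with $a\ne b$, then $a+b$ is a sum of vectors of the
form~\eqref{rel}.  List the two edges from each summand, keeping repetitions.
In this list $L$, every color of $\phi$ occurs an even number of times, and $a$
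and $b$ are the only vertices that lie on an odd number of entries.  Add to $L$
two copies of every edge of $G$.  This changes none of these parities and
produces a connected multigraph on $V(G)$.  An Eulerian trail in it is a parity
walk from $a$ to $b$ in $G$, which is impossible since $\phi$ is a spec.
\end{proof}

The last sentence of Theorem~\ref{main} follows at once: $\pi\circ\phi$ has no
more colors than $\phi$, and every canonical coloring is a spec by
Observation~\ref{obs}.

The doubled edges serve only to connect the entries of $L$.  The next example,
based on the obstruction exploited in~\cite[Section 5]{BNW}, shows this happening.

\begin{example}
Take a triangle with vertices $x,y,z$ and a disjoint path with vertices
$a,s,t,b$ in order.  Give colors $1,2,3$ to $xy,yz,zx$ and also to $as,st,tb$,
respectively.  Now
\[
a+b=(x+y+a+s)+(y+z+s+t)+(z+x+t+b),
\]
so $f(a)=f(b)$, and $L$ consists of all six edges.  If we join the two components
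by an edge $ax$ of any color, then using that edge twice gives the parity walk
$a,x,y,z,x,a,s,t,b$.  Without the extra edge the coloring is a spec, since no
color repeats within a component.  It refines no canonical coloring, because the
displayed identity would force equal labels on $a$ and $b$.  Thus connectedness
is needed in Theorem~\ref{main}.
\end{example}

\begin{remark}
One can avoid even Euler's theorem by concatenating paths, as is done
in~\cite{BMWW2,BNW}.  Choose an $a,v$-path $P_v$ for each vertex $v$, with $P_a$
trivial.  For each entry $uv$ of $L$ in turn, go out along $P_u$, cross $uv$, and
return along $P_v$.  Finish by following $P_b$.  Each $P_v$ with $v\ne a$ is
traversed an even number of times, and the entries of $L$ contribute each color
an even number of times, so this is a parity walk from $a$ to $b$.  Since $L$ is
finite, this version of the argument also applies to infinite connected graphs.
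\end{remark}

\section{Recovering the coset coloring}\label{sec:cosets}

We keep the spec $\phi$ and the notation of the proof above.  Let $Y$ be the
vector space over $\FF_2$ whose basis is the set of colors used by $\phi$.  The
\emph{color sum} of a walk is the sum in $Y$ of the colors along it.  Fix a
vertex $r$, and let $S$ be the set of color sums of closed walks starting at $r$.
The explicit form of Theorem~\ref{main} in~\cite[Theorem 2.7]{BNW} states that
$uv\mapsto\phi(uv)+S$ is canonical.  Up to the names of the colors, this is the
coloring that we constructed.

\begin{proposition}
The linear extension $\pi\colon Y\to X/K$ has kernel $S$.  The edge-coloring
$uv\mapsto\phi(uv)+S$ is canonical and has the same color classes as $\phi^*$.
\end{proposition}
\begin{proof}
By telescoping, $\pi$ maps the color sum of an $a,b$-walk to $f(a)+f(b)$.  Hence
$S\subseteq\ker\pi$.  Conversely, given $w\in\ker\pi$, list one edge of each
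color occurring in $w$.  The ends of these edges sum to an element of $K$, so we
can append pairs of equally colored edges to make every vertex lie on an even
number of entries.  After adding two copies of every edge of $G$, a closed
Eulerian trail starting at $r$ has color sum $w$.  Thus $\ker\pi=S$.

Therefore $\pi$ induces an isomorphism from $Y/S$ to $\pi(Y)$ that carries
$\phi(uv)+S$ to $\phi^*(uv)$.  Since $G$ is connected, $\pi(Y)$ contains the
distinct vectors $f(r)+f(v)$ for $v\in V(G)$.  Their preimages in $Y/S$ are labels
that generate $uv\mapsto\phi(uv)+S$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BNW}
P.~Bradshaw, S.~Norin, and D.~B. West, Strong parity edge-colorings of graphs,
arXiv:2411.11124 (2024).

\bibitem{BMWW}
D.~P. Bunde, K.~Milans, D.~B. West, and H.~Wu, Parity and strong parity
edge-coloring of graphs, \emph{Congr. Numer.} 187 (2007), 193--213.  See also
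arXiv:math/0602341.

\bibitem{BMWW2}
D.~P. Bunde, K.~Milans, D.~B. West, and H.~Wu, Optimal strong parity
edge-coloring of complete graphs, \emph{Combinatorica} 28 (2008), 625--632.

\bibitem{EJ}
J.~Edmonds and E.~L. Johnson, Matching, Euler tours and the Chinese postman,
\emph{Math. Programming} 5 (1973), 88--124.

\bibitem{HM}
I.~Havel and J.~Mor\'avek, $B$-valuations of graphs, \emph{Czechoslovak Math. J.}
22 (1972), 338--351.

\bibitem{KL}
S.~V. Konyagin and V.~F. Lev, Combinatorics and linear algebra of Freiman's
isomorphism, \emph{Mathematika} 47 (2000), 39--51.

\bibitem{TV}
T.~Tao and V.~H. Vu, \emph{Additive Combinatorics}, Cambridge University Press,
2006.

\bibitem{West}
D.~B. West, \emph{Introduction to Graph Theory}, 2nd ed., Prentice Hall, 2001.

\bibitem{Yuz}
S.~Yuzvinsky, Orthogonal pairings of Euclidean spaces, \emph{Michigan Math. J.}
28 (1981), 131--145.

\end{thebibliography}

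\end{document}
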